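\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}

\title{Quivers of sections on Deligne-Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ee}{\mathbf{e}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\EE}{\mathscr{E}}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
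\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{det}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{cone}}
\newtheorem*{thmC}{Theorem \ref{criterion}}
\newtheorem*{thmD}{Theorem \ref{gerbe}}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Abdelgadir's stacky linear series maps a projective toric orbifold to a moduli stack of refined quiver representations. We extend it to collections of vector bundles on an arbitrary projective Deligne-Mumford stack $\XX$ and find its exact range: $\XX$ has a representable morphism to a stack of stable refined representations if and only if every connected component of its inertia stack embeds in $\XX$. We also give necessary and sufficient conditions for a collection to define a morphism or a closed immersion. As an application, a $\mu_n$-gerbe over a smooth projective variety embeds in a stack of refined representations precisely when the index of its Brauer class divides $n$.
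\end{abstract}

\section{Introduction}

This article determines which stacks are captured by the stacky linear series of Abdelgadir \cite{Abd}. That construction attaches to a collection of line bundles $\LL$ on a projective toric orbifold $\XX$ a rational map $\psi_\theta\colon\XX\dashrightarrow\MM_\theta(Q,R,\alpha)$. The target parametrizes $\theta$-semistable \emph{refined representations}: representations of a quiver $Q$ of dimension vector $\alpha$, with trivializations of the determinant lines indexed by a lattice $R$. By \cite[Theorem 4.13]{Abd}, if the base-point free bundles of the form $L_i^\vee\otimes L_j$ span a subgroup of full rank in $\ZZ\LL$, then $\psi_\theta$ is a morphism for some generic $\theta$. By \cite[Theorem 4.18]{Abd}, this morphism is representable exactly when $\bigoplus L_i$ is $\pi$-ample, that is, faithful on stabilizers. Here we allow $\XX$ to be any projective Deligne-Mumford stack, possibly singular and with generic stabilizers, and we allow bundles of any rank.

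Quivers of sections were introduced for toric varieties by Craw-Smith \cite{CS} and extended to vector bundles on schemes by Craw \cite{Craw}. Refined representations were used by Abdelgadir-Ueda \cite{AU} to recover weighted projective lines, and by Abdelgadir-Chan \cite{AC} to recover Mori dream stacks from collections of line bundles that capture the Cox ring. The latter paper, which is the closest to ours, also recovers any quasi-projective stack carrying a faithful sum of line bundles from a different moduli problem. These results apply only when line bundles detect the stabilizers. For general projective stacks there are the embedding theorems of Kresch \cite{Kresch}, Faulk-Liu \cite{FL} and Bragg-Olsson-Webb \cite{BOW}, the last two of which extend the construction of Abramovich-Hassett \cite{AH}. Their ambient stacks are built from general representations of $\GL_n$, and they leave open which stacks can be described by quivers.

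The answer turns out to be topological. A \emph{sector} of $\XX$ is a connected component of the inertia stack $I\XX$, and it is \emph{embedded} if its projection to $\XX$ is a closed immersion. Informally, all sectors are embedded when the stabilizers $\Gamma_x$ are abelian and have no monodromy. Write $\MM^s_\theta\subset\MM_\theta$ for the stable locus, $K^0(\XX)$ for the Grothendieck ring of vector bundles and $K(\Gamma_x)$ for the representation ring. Our main result is the following.

\begin{thmA}
For a projective Deligne-Mumford stack $\XX$ the following are equivalent.
\begin{enumerate}
\item[(a)] There is a representable morphism from $\XX$ to some stack $\MM^s_\theta(Q,R,\alpha)$.
\item[(b)] Some collection of vector bundles on $\XX$ gives a representable, finite and unramified morphism $\psi_\theta\colon\XX\to\MM^s_\theta(Q,R,\alpha)$ that is a closed immersion on coarse moduli spaces.
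\item[(c)] Every sector of $\XX$ is embedded.
\item[(d)] For every $x$, the group $\Gamma_x$ is abelian and $K^0(\XX)\to K(\Gamma_x)$ has finite cokernel.
\end{enumerate}
\end{thmA}

Condition (c) holds for all stacks with a faithful sum of line bundles. It also holds for all $\mu_n$-gerbes over schemes, all stacks whose stabilizers have order at most two, and all stacks with finitely many stacky points and abelian stabilizers. In these cases line bundles need not detect any stabilizer. On the other hand, it fails for some smooth orbifolds with cyclic stabilizers (Example \ref{monodromy}).

We also describe the behaviour of a given collection. For line bundles $\LL=(\OO_\XX,L_1,\ldots,L_r)$, let $C_x\subset\Pic(\XX)_\QQ$ be the cone generated by those $L_i^\vee\otimes L_j$ that have a section not vanishing at $x$, and put $C(\LL)=\bigcap_xC_x$. The sufficient condition of \cite[Theorem 4.13]{Abd} is then replaced by a necessary and sufficient one.

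\begin{thmB}
Take a complete quiver of sections of $\LL$, with $R$ of finite index in the lattice of relations among the $L_i$. There is a generic $\theta$ for which $\psi_\theta$ is a morphism if and only if $\dim C(\LL)=\rank(\ZZ\LL)$.
\end{thmB}

For vector bundles $\EE=(\OO_\XX,E_1,\ldots,E_r)$, let $S_x$ be the set of irreducible representations of $\Gamma_x$ occurring in the fibres at $x$. Their multiplicities present an abelian group $D_x$, see Definition \ref{Dx}. By a \emph{twist} of $\EE$ we mean an enlargement of $\EE$ by tensor products of its members with line bundles from the coarse moduli space.

\begin{thmC}
Some twist of $\EE$ gives a morphism to a stack $\MM^s_\theta(Q,R,\alpha)$ if and only if, for every $x$, the set $S_x$ consists of characters and $D_x$ is finite. The morphism can be taken to be a closed immersion if and only if, in addition, $\Gamma_x\to\Hom(D_x,\kk^\times)$ is bijective and every weight of the tangent space $T_x\XX$ is a ratio of two elements of $S_x$.
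\end{thmC}

In particular, every projective stack with a faithful sum of line bundles embeds in some $\MM_\theta(Q,R,\alpha)$ with $\theta$ generic (Corollary \ref{lines}). One would like to have a closed immersion and a generic $\theta$ in Theorem \ref{main} as well. Both strengthenings are false, and for gerbes we identify the obstructions exactly.

\begin{thmD}
Let $\XX$ be a $\mu_n$-gerbe over a smooth projective variety, with Brauer class of index $d$. Then $\XX$ satisfies the conditions of Theorem \ref{main}. It has a closed immersion into some $\MM_\theta(Q,R,\alpha)$ if and only if $d$ divides $n$. It has a representable morphism to some $\MM_\theta(Q,R,\alpha)$ with $\theta$ generic if and only if $d=1$.
\end{thmD}

When the stabilizers are $2$-groups, a generic $\theta$ is available exactly when there is a faithful sum of line bundles (Corollary \ref{twogroups}). Example \ref{three} shows that this statement fails once automorphisms of order three are allowed, and we do not classify the stacks that admit a generic $\theta$ in general.

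Section \ref{Back} collects the results that we quote. In Section \ref{Refine} we study automorphisms of refined representations, which supply the obstructions. Section \ref{Quiver} treats the linear series of a given collection. In Section \ref{Sectors} we construct vector bundles with prescribed characters and prove the main theorem, and Section \ref{Gerbes} deals with gerbes.

\subsubsection*{Conventions and Notation}
We work over an algebraically closed field $\kk$ of characteristic $0$. Throughout, $\XX$ is a connected projective Deligne-Mumford stack in the sense of \cite{Kresch}: it is proper, it has a generating sheaf, and its coarse moduli space $\pi\colon\XX\to X$ is projective. Points of stacks are $\kk$-points unless we say otherwise. The fibre of a vector bundle $E$ at $x$ is written $E_x$, and $\Gamma^\vee$ is the character group of $\Gamma$.

\section{Background}\label{Back}

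\subsection{Quivers}
A quiver $Q$ has finite sets $Q_0$ of vertices and $Q_1$ of arrows, and we put $\inc(\ee_a)=\ee_{h(a)}-\ee_{t(a)}\in\ZZ^{Q_0}$ for an arrow $a$. Let $\RR(Q,\gamma)$ be the vector space of representations of dimension vector $\gamma$. We identify $\sigma\in\ZZ^{Q_0}$ with the character $\prod_i\Det(g_i)^{\sigma_i}$ of $\GL(\gamma)=\prod_i\GL(\gamma_i)$.

A representation $U$ is \emph{$\sigma$-semistable} if $\sigma\cdot\dim U=0$ and $\sigma\cdot\dim U'\geq0$ for all subrepresentations $U'$. By King \cite{King}, this holds if and only if some semi-invariant of weight $m\sigma$, with $m>0$, does not vanish at $U$. A direct sum is $\sigma$-semistable if and only if both summands are. The next lemma is a well-known consequence of work of Schofield.

\begin{lemma}\label{saturation}
If there is a $\sigma$-semistable representation of dimension vector $d\gamma$, where $d\geq1$, then there is one of dimension vector $\gamma$.
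\end{lemma}

\begin{proof}
By \cite[Theorem 3.3]{Schofield}, every representation of dimension vector $\gamma'+\gamma''$ has a subrepresentation of dimension vector $\gamma'$ if and only if $\Ext^1(U',U'')=0$ for some $U',U''$ of dimension vectors $\gamma',\gamma''$. Suppose that $\RR(Q,\gamma)$ has no semistable point. Having a subrepresentation of a given dimension vector is a closed condition, so by irreducibility a single $\gamma'$ with $\sigma\cdot\gamma'<0$ occurs in every representation. Take $U',U''$ as above for $\gamma''=\gamma-\gamma'$. Then $\Ext^1(U'^{\oplus d},U''^{\oplus d})=0$, so $d\gamma'$ destabilizes every point of $\RR(Q,d\gamma)$.
\end{proof}

\subsection{Projective stacks}\label{stacks}
If $V\to X$ is separated, \'etale and of finite type, then $\XX_V:=\XX\times_XV$ has quasi-projective coarse moduli space $V$, and every coherent sheaf on it is a quotient of a vector bundle. We use three facts about $\XX$ and the stacks $\XX_V$.

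\begin{enumerate}
\item[(F1)] The functor $\pi_*$ is exact, preserves coherence and commutes with flat base change. A line bundle is pulled back from the coarse moduli space if and only if all stabilizers act trivially on it. See \cite[Sections 4 and 10]{Alper}. By exactness, if $F$ is a vector bundle and $\pi_*F$ is globally generated, then $H^0(F)\to F_x^{\Gamma_x}$ is surjective for every $x$.

\item[(F2)] Let $y\in X$ be any point, not necessarily closed. The base change of $\XX$ to the strict henselization $\OO^{sh}_{X,y}$ is $[\Spec B/\Gamma]$, where $B$ is a strictly henselian local ring and $\Gamma$ is a finite group acting trivially on its residue field. See \cite[Lemma 2.2.3]{AV} and its proof.

\item[(F3)] Let $U\subset U'\subset X$ be open, and let $V\to U'$ be a separated \'etale morphism of finite type that is an isomorphism over the reduced complement of $U$. Then
\[K^0(\XX_{U'})\longrightarrow K^0(\XX_U)\oplus K^0(\XX_V)\longrightarrow K^0(\XX_{U\times_XV})\]
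is exact, the second map being the difference of the restrictions. This is part of the Nisnevich Mayer-Vietoris sequence for the $K$-theory of perfect complexes, due to Krishna-{\O}stv{\ae}r \cite{KO}; see also \cite[Section 4]{HK}. On our stacks every perfect complex is represented by a bounded complex of vector bundles, so the two Grothendieck groups agree.
\end{enumerate}

The projection $I\XX\to\XX$ is representable, finite and unramified, with fibre $\Gamma_x$ over $x$. Hence \emph{all sectors are embedded if and only if $\Gamma_x\to\pi_0(I\XX)$ is injective for every $x$}.

Choose $e\geq1$ that annihilates all stabilizers. The pullback of a vector bundle $E$ to $I\XX$ splits into eigenbundles for the tautological automorphism, whose order divides $e$. So the multiplicities of the eigenvalues of $g$ on $E_x$ depend only on the sector of $(x,g)$, as does the trace $\tr(E)(x,g)$. We obtain a ring homomorphism $\tr$ from $K^0(\XX)$ to the functions on the finite set $\pi_0(I\XX)$ with values in $\ZZ[\zeta_e]$. Its image is a finitely generated group. We call a list of nonzero vector bundles $(\OO_\XX,E_1,\ldots,E_r)$ \emph{spanning} if their traces generate this image. For such a list, each class in $K^0(\XX)$ agrees with an integer combination of the members in all the rings $K(\Gamma_x)$ simultaneously.

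\section{Moduli of refined quiver representations}\label{Refine}

In this section we recall the ambient stacks of \cite[Section 3]{Abd} and find two restrictions on their stabilizers.

Fix a quiver $Q$, a dimension vector $\alpha$ and a vertex $0$ with $\alpha_0=1$. The group $G=\prod_{i\neq0}\GL(\alpha_i)$ is isomorphic to $\PGL(\alpha)=\GL(\alpha)/\kk^\times$, and its character lattice is $\alpha^\perp=\{b\in\ZZ^{Q_0}\mid b\cdot\alpha=0\}$. Fix a subgroup $R\subset\alpha^\perp$ and a basis of $R$.

\begin{defn}[{\cite{Abd}}]
A \emph{refined representation} $W$ is a representation $\overline W$ of $Q$ of dimension vector $\alpha$, together with an isomorphism $f_b\colon\kk\to\Det_bW:=\bigotimes_i(\Det W_i)^{\otimes b_i}$ for each basis element $b$ of $R$. These form the affine $G$-variety $\RR=\RR(Q,\alpha)\times\Hom(R,\kk^\times)$, whose coordinate $z^b$ has weight $b$ for each $b\in R$. For $\theta\in\alpha^\perp$ put
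\[\MM_\theta(Q,R,\alpha)=[\RR^{ss}_\theta/G],\qquad \MM^s_\theta(Q,R,\alpha)=[\RR^{s}_\theta/G].\]
We call $\theta$ \emph{generic} if these coincide. The stabilizer of $W$ in $G$ is denoted $\Aut(W)$.
\end{defn}

\begin{rmk}
In \cite{Abd} the lattice is $R=\inc(\ker l)$ for a labelling $l\colon\ZZ^{Q_1}\to\ZZ^d$, and general subgroups are allowed in \cite[Remark 3.3]{Abd}. This makes no difference to the main theorem, see Remark \ref{labels}. The moduli interpretation in \cite{Abd} applies to any primitive $\alpha$ and uses a weight $\theta_\Delta$ with $\theta_\Delta\cdot\alpha=1$. Adding an isolated vertex $0$ of dimension one, and adding $\theta_\Delta-\ee_0$ to $R$, leaves the stack unchanged, as in the proof of \cite[Proposition 3.9]{Abd}. So our convention covers all primitive dimension vectors.
\end{rmk}

A one-parameter subgroup $\lambda$ of $G$ is a grading of the spaces $W_i$ with $W_0$ in degree $0$. The limit $\lim_{t\to0}\lambda(t)W$ exists if and only if every $W^{\geq n}$ is a subrepresentation of $\overline W$ and $\langle b,\lambda\rangle=0$ for all $b\in R$. The point $W$ is semistable (resp.\ stable) if and only if
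\begin{equation}\label{HM}
\langle\theta,\lambda\rangle=\sum_{n\in\ZZ}\theta\cdot\dim W^{\geq n}
\end{equation}
is nonnegative (resp.\ positive) for every nontrivial such $\lambda$; see \cite[Theorem 3.5]{Abd} and its proof. Equivalently, a semistable point is stable when it has finite stabilizer and closed orbit in $\RR^{ss}_\theta$.

By \cite{MFK}, the stack $\MM^s_\theta$ is a smooth separated Deligne-Mumford stack, and it is the preimage in $\MM_\theta$ of an open subset of the GIT quotient. Since $\XX$ is proper, a closed immersion $\XX\to\MM^s_\theta$ is therefore also a closed immersion into $\MM_\theta$. Conversely, a closed immersion $\XX\to\MM_\theta$ sends each point to a closed orbit with finite stabilizer, so it factors through $\MM^s_\theta$.

\begin{prop}\label{aut}
Suppose that $\Aut(W)$ is finite. Then $\End(\overline W)\cong\kk^m$ for some $m$. If $g,h\in\Aut(W)$ have the same eigenvalues, with multiplicities, on each $W_i$, then $g=h$.
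\end{prop}

\begin{proof}
If $\nu\in\End(\overline W)$ is nilpotent, then $1+t\nu$ is the identity on $W_0$ and has determinant $1$ on each $W_i$. So it lies in $\Aut(W)$ for all $t\in\kk$, and $\nu=0$. A finite dimensional $\kk$-algebra without nonzero nilpotents is a product of copies of $\kk$. Thus $\overline W=U_1\oplus\cdots\oplus U_m$, and every endomorphism acts by a scalar on each $U_j$.

The vectors $\beta_j=\dim U_j$ are linearly independent. Indeed, if $\sum c_j\beta_j=0$ with $c_j\in\ZZ$, then the one-parameter subgroup acting on $U_j$ by $t^{c_j}$ has determinant $1$ on each $W_i$. It therefore lies in $\Aut(W)$, and all $c_j$ vanish.

Let $g$ and $h$ act on $U_j$ by $g_j$ and $h_j$. For each $c\in\kk^\times$ the hypothesis gives $\sum_{g_j=c}\beta_j=\sum_{h_j=c}\beta_j$. By independence the two sums run over the same indices.
\end{proof}

\begin{lemma}\label{shift}
A refined representation $W$ is $\theta$-semistable if and only if $\overline W$ is $\sigma$-semistable for some $\sigma\in\theta+R_\QQ$.
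\end{lemma}

\begin{proof}
The semi-invariants on $\RR$ of weight $m\theta$ are spanned by the products $hz^b$, where $b\in R$ and $h$ is a semi-invariant on $\RR(Q,\alpha)$ of weight $m\theta-b$. The functions $z^b$ vanish nowhere, so the claim follows from King's criterion.
\end{proof}

Thus $\MM_\theta$ is a master space, in the sense of Thaddeus \cite{Thaddeus}, for the quiver moduli spaces along $\theta+R_\QQ$. Such an affine subspace may meet a wall for an open set of $\theta$, and for this reason genericity is restrictive in higher rank.

\begin{prop}\label{primitive}
If $\theta$ is generic and $W$ is $\theta$-semistable, then every nonzero direct summand of $\overline W$ has a primitive dimension vector. In particular, each element of order two in $\Aut(W)$ acts nontrivially on some $\Det W_i$.
\end{prop}

\begin{proof}
Choose $\sigma$ as in Lemma \ref{shift}. Suppose that $\overline W=U\oplus U'$ with $\dim U=d\gamma\neq0$ and $d\geq2$. Both summands are $\sigma$-semistable, so Lemma \ref{saturation} gives a $\sigma$-semistable $U_0$ of dimension vector $\gamma$. Any refinement of $U_0^{\oplus d}\oplus U'$ is $\theta$-semistable by Lemma \ref{shift}, and has infinite stabilizer by Proposition \ref{aut}. This contradicts genericity. For the last statement, the $(-1)$-eigenspace of an involution is a nonzero summand, so it has odd dimension at some vertex.
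\end{proof}

\section{Quivers of sections}\label{Quiver}

We now define the linear series of a collection of vector bundles and decide when it is a morphism, representable, or a closed immersion.

\begin{defn}
A \emph{collection} is a list $\EE=(E_0=\OO_\XX,E_1,\ldots,E_r)$ of nonzero vector bundles, with repetitions allowed. Put $\alpha_i=\rank E_i$ and $\Det_b\EE=\bigotimes_i(\Det E_i)^{\otimes b_i}$. Define $\pic\colon\alpha^\perp\to\Pic(\XX)$ by $b\mapsto\Det_b\EE$. A \emph{quiver of sections} of $\EE$ consists of
\begin{itemize}
\item a quiver $Q$ with vertices $0,\ldots,r$ and a morphism $s_a\colon E_{t(a)}\to E_{h(a)}$ for each arrow;
\item a subgroup $R\subset\ker(\pic)$ and a trivialization of $\Det_b\EE$ for each $b$ in a basis of $R$.
\end{itemize}
It is \emph{complete} if the paths span every $\Hom(E_i,E_j)$.
\end{defn}

These data are precisely a morphism $\XX\to[\RR/G]$ under which the tautological bundles pull back to $\EE$. We write $W_x$ for the refined representation formed by the fibres at $x$. For $\theta\in\alpha^\perp$ we obtain the \emph{linear series} $\psi_\theta\colon\XX\dashrightarrow\MM_\theta(Q,R,\alpha)$, which is defined where $W_x$ is semistable. Every morphism from $\XX$ to a stack of refined representations arises in this way. Since $\Gamma_x\to\Aut(W_x)$ is the action on the fibres, a morphism $\psi_\theta$ is representable if and only if $\bigoplus E_i$ is $\pi$-ample, as in \cite[Theorem 4.18]{Abd}.

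We begin with line bundles. Recall the cones $C_x$ and $C(\LL)$ from the introduction.

\begin{thm}\label{cone}
Let $\LL$ be a collection of line bundles on $\XX$, with a complete quiver of sections for which $R$ has finite index in $\ker(\pic)$. Then $\psi_\theta$ is a morphism if and only if $\pic(\theta)\in C(\LL)$. There is a generic $\theta$ with this property if and only if $\dim C(\LL)=\rank(\ZZ\LL)$.
\end{thm}

\begin{proof}
Here $G$ is a torus. For $W\in\RR$, let $P(W)\subset\alpha^\perp_\QQ$ be the cone generated by $R$ and by the vectors $\inc(\ee_a)$ of the arrows that are nonzero in $W$. The numerical criterion says that $W$ is semistable if and only if $\theta\in P(W)$, and stable if and only if $\theta$ is an interior point of $P(W)$ in $\alpha^\perp_\QQ$. Only finitely many cones occur, so the nongeneric weights lie in finitely many hyperplanes.

If a morphism $L_i\to L_j$ is nonzero at $x$, then by completeness so is some path from $i$ to $j$. Hence $\pic_\QQ$ maps $P(W_x)$ onto $C_x$. As $P(W_x)$ contains $R_\QQ=\ker(\pic_\QQ)$, it is the full preimage of $C_x$. This proves the first claim. It also shows that $\bigcap_xP(W_x)$ has nonempty interior if and only if $\dim C(\LL)=\rank(\ZZ\LL)$. A nonempty interior contains a generic weight. Conversely, a generic weight in this finite intersection is interior to each $P(W_x)$.
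\end{proof}

\begin{coro}\label{toric}
Let $\XX$ be a projective toric orbifold, let $(Q,\dv)$ be the labelled quiver of sections of $\LL$ from \cite{Abd}, and let $R=\inc(\ker\dv)$. There is a generic $\theta$ for which $\psi_\theta$ is a morphism if and only if $\dim C(\LL)=\rank(\ZZ\LL)$ and $R$ has finite index in $\ker(\pic)$.
\end{coro}

\begin{proof}
It remains to show that the condition on $R$ is necessary. Let $x$ be the fixed point of a maximal cone $\tau$. The arrows that are nonzero at $x$ have divisors supported on the rays outside $\tau$, and such a divisor is principal only if it is zero. If $W_x$ is stable then $P(W_x)$ spans $\alpha^\perp_\QQ$. So any $\omega\in\ker(\pic)$ satisfies $m\omega=\inc(u)+b$, with $m>0$, $b\in R$ and $u$ supported on these arrows. Then $\dv(u)$ is principal, so it vanishes and $m\omega\in R$.
\end{proof}

The cone $C(\LL)$ contains every base-point free bundle $L_i^\vee\otimes L_j$. So, with $R=\ker(\pic)$, the statement of \cite[Theorem 4.13]{Abd} holds on every projective stack. The original toric statement follows from Corollary \ref{toric} and \cite[Lemma 4.11]{Abd}.

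\begin{ex}
On $\PP(2,3)$ take $\LL=(\OO,\OO(2),\OO(3))$. No nontrivial $L_i^\vee\otimes L_j$ is base-point free, but $C(\LL)=\QQ_{\geq0}$. So $R=\ker(\pic)\cong\ZZ$ gives a morphism for a generic $\theta$. The lattice $\inc(\ker\dv)$ is zero and does not.
\end{ex}

We turn to bundles of arbitrary rank.

\begin{defn}\label{Dx}
Let $\EE$ be a collection. Let $S_x$ be the set of irreducible representations of $\Gamma_x$ that occur in $\bigoplus_iE_{i,x}$, and let $S_x^+\subset S_x$ consist of the nontrivial ones. Put
\[R(\EE)=\{b\in\alpha^\perp\mid\Det_b\EE\in\pi^*\Pic(X)\}.\]
Let $m_x\colon R(\EE)\to\ZZ^{S_x^+}$ send $b$ to the vector of multiplicities in the virtual representation $\sum_ib_i[E_{i,x}]$, and let $D_x$ be its cokernel. A \emph{twist} of $\EE$ is a collection obtained by appending finitely many bundles $E_i\otimes\pi^*N$ with $N\in\Pic(X)$.
\end{defn}

Twisting changes neither $S_x$ nor $D_x$. By (F1), $R(\EE)$ has finite index in $\alpha^\perp$. So $D_x$ is finite exactly when the classes $[E_{i,x}]$ span a subgroup of rank $|S_x|$ in $K(\Gamma_x)$.

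Suppose that $S_x$ consists of characters. The torus $(\kk^\times)^{S_x^+}$ acts faithfully on $\bigoplus_iE_{i,x}$ by scaling the nontrivial isotypic components. This action commutes with every morphism between the $E_i$. For $b\in R(\EE)$, the torus acts on the fibre of $\Det_b\EE$ by the character $m_x(b)$. For any quiver of sections, the map on stabilizers therefore factors as
\begin{equation}\label{factor}
\Gamma_x\longrightarrow\Hom(D_x,\kk^\times)\hookrightarrow\Aut(W_x).
\end{equation}

\begin{thm}\label{criterion}
Let $\EE$ be a collection on $\XX$. Consider the following conditions, each imposed at every point $x$.
\begin{enumerate}
\item[(i)] The set $S_x$ consists of characters and $D_x$ is finite.
\item[(ii)] The map $\Gamma_x\to\Hom(D_x,\kk^\times)$ is bijective.
\item[(iii)] The representation $T_x\XX$ is a sum of characters $\chi'\chi^{-1}$ with $\chi,\chi'\in S_x$.
\end{enumerate}
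Some twist of $\EE$ has a linear series that is a morphism $\psi_\theta\colon\XX\to\MM^s_\theta$ if and only if (i) holds. Some twist has a linear series that is a closed immersion if and only if (i), (ii) and (iii) hold.

More precisely, under (i) there is such a morphism $\psi_\theta$ with the following properties. The GIT quotient of $\RR$ is projective, $\Aut(W_x)=\Hom(D_x,\kk^\times)$ for all $x$, and $\psi_\theta$ is a closed immersion on coarse moduli spaces. It is representable and finite if $\bigoplus E_i$ is $\pi$-ample, and it is unramified if (iii) holds.
\end{thm}

\begin{proof}
We first prove necessity, and for this we may replace $\EE$ by the twist. Suppose that $W_x$ is stable. The group algebra of $\Gamma_x$ acts through $\End(\overline W_x)$, which is commutative by Proposition \ref{aut}. So $S_x$ consists of characters, and $D_x$ is finite by (\ref{factor}). If $\psi_\theta$ is a closed immersion, then the composite (\ref{factor}) is bijective, which gives (ii). Moreover $T_x\XX$ embeds in a quotient of the tangent space of $\RR$ at $W_x$. That tangent space is the sum of the $\Hom(E_{t(a),x},E_{h(a),x})$ and a trivial representation, which gives (iii). From now on assume (i).

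\medskip\noindent\emph{Step 1: the quiver.}
We use a quiver with two levels, modelled on the Kronecker modules of \'Alvarez-C\'onsul and King \cite{ACK}. Choose a basis $b^1,\ldots,b^s$ of $R(\EE)$. Put $F_i=E_i$ for $0\leq i\leq r$, put $F_{r+j}=\Det_{b^j}\EE$ for $1\leq j\leq s$, and let $F=\bigoplus_iF_i$. Choose a very ample line bundle $\OO(1)$ on $X$ such that $\pi_*\mathcal{E}nd(F)(1)$ is globally generated. The bundles $F_i$ and $F_i(1)$ form a twist of $\EE$. Call the corresponding vertices $i$ and $i'$, and let the arrows from $i$ to $j'$ be a basis of $\Hom(F_i,F_j(1))$. Define
\[R=\langle\, b^j+\ee_0-\ee_{r+j}\mid1\leq j\leq s\,\rangle,\qquad\theta=\sum_i(\ee_{i'}-\ee_i).\]
The generators of $R$ have rank zero and canonically trivial determinant. The stabilizers act trivially on $F_0$ and $F_{r+j}$, so the cokernel of $m_x\colon R\to\ZZ^{S_x^+}$ is $D_x$.

Scaling all the vertices $i'$ fixes the $z^b$ and acts with weight one on every arrow. So an invariant function on $\RR$ is a combination of the $z^b$, and it is constant because $z^b$ has weight $b$. Hence the GIT quotient is projective, for any weight.

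\medskip\noindent\emph{Step 2: stability.}
Fix $x$ and a section $u$ of $\OO(1)$ that is nonzero at $x$. Use $u$ to identify both levels of $W_x$ with $F_x$. By (F1) the arrows then span the algebra
\[A=\End_{\Gamma_x}(F_x)=\prod_{\chi\in S_x}\End(F_x^\chi),\]
where $F_x^\chi$ is the isotypic component. A subrepresentation gives subspaces $U,U'\subset F_x$ with $AU\subset U'$. The value of $\theta$ on it is $\dim U'-\dim U\geq0$. Equality forces $U=U'$ to be an $A$-submodule, that is, a sum of isotypic components.

Let $\lambda$ be a one-parameter subgroup for which the limit exists. By (\ref{HM}) we have $\langle\theta,\lambda\rangle\geq0$. If equality holds, then each $W_x^{\geq n}$ is a sum of isotypic components, the same ones on both levels. Let $c_\chi$ be the largest $n$ for which $W_x^{\geq n}$ contains the component of $\chi$. The trivial component contains $W_0$, so its value of $c_\chi$ is $0$. For $b\in R$ we get
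\[0=\langle b,\lambda\rangle=\sum_{\chi\in S_x^+}c_\chi\,m_x(b)_\chi.\]
Thus $c$ defines a homomorphism $D_x\to\ZZ$, which vanishes by (i). So $\lambda$ is trivial and $W_x$ is stable.

\medskip\noindent\emph{Step 3: automorphisms and points.}
An automorphism of $\overline W_x$ acts in the same way on both levels, since $1\in A$. It commutes with $A$, so it is a scalar on each $F_x^\chi$. Those that lie in $G$ form the torus $(\kk^\times)^{S_x^+}$, and those that also fix the refinement form $\Hom(D_x,\kk^\times)$.

The morphism $\psi_\theta$ lands in the open substack where the arrows from $0$ to $0'$ do not all vanish. These arrows map that substack to a projective space, and the composite induces the embedding of $X$ given by $\OO(1)$. As $X$ is proper and $\MM_\theta^s$ is separated, $\psi_\theta$ is a closed immersion on coarse moduli spaces. It is also proper and quasi-finite, so it is finite when it is representable.

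\medskip\noindent\emph{Step 4: tangent vectors.}
Assume (iii). Take the local presentation $[\Spec B/\Gamma_x]$ at $x$ from (F2), and let $\mathfrak m\subset B$ be the maximal ideal. Trivialize $\OO(1)$ by $u$, and identify each $F_i$ equivariantly with $B\otimes F_{i,x}$. The arrows span a subspace $H$ of $\widetilde A=(B\otimes\End F_x)^{\Gamma_x}$, and $H$ generates $\widetilde A$ as a $B^{\Gamma_x}$-module.

Let $\partial\colon B\to\kk$ be a tangent vector killed by $\psi_\theta$. This means that its image in the tangent space of $\RR$ is tangent to the orbit. So there are $g,g'\in\End F_x$ with
\begin{equation}\label{tangent}
\partial a=g'\,a(x)-a(x)\,g\qquad\text{for all }a\in H.
\end{equation}
Taking $a=1$ gives $g=g'$. Taking $a=(v/u)\cdot1$ gives $\partial(v/u)=0$ for every section $v$ of $\OO(1)$. As $\OO(1)$ is very ample, $\partial$ vanishes on $B^{\Gamma_x}$. Both sides of (\ref{tangent}) are now $B^{\Gamma_x}$-linear in $a$, so the equation holds on all of $\widetilde A$.

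By (iii), $\mathfrak m/\mathfrak m^2$ is spanned by eigenfunctions $f\in\mathfrak m$ for which there is a nonzero $\varphi\in\End F_x$ with $f\otimes\varphi\in\widetilde A$. This element vanishes at $x$, so (\ref{tangent}) gives $\partial f=0$. Hence $\partial=0$ and $\psi_\theta$ is unramified.

Finally, under (i), (ii) and (iii) the morphism $\psi_\theta$ is finite, unramified, injective on points and bijective on stabilizers. Each of its fibres is empty or one reduced point, so it is a closed immersion.
\end{proof}

\begin{coro}\label{lines}
The stack $\XX$ has a $\pi$-ample direct sum of line bundles if and only if some collection of line bundles gives a closed immersion $\psi_\theta\colon\XX\to\MM_\theta(Q,R,\alpha)$. In that case one can take $\theta$ generic and $\MM_\theta$ projective.
\end{coro}

\begin{proof}
A closed immersion is representable, which gives one direction. Conversely, the given line bundles generate a finite subgroup $P\subset\Pic(\XX)/\pi^*\Pic(X)$. Each $\Gamma_x$ is abelian and $P\to\Gamma_x^\vee$ is surjective. Let $\LL$ consist of one representative of each element of $P$, starting with $\OO_\XX$. Then $S_x=\Gamma_x^\vee$. The lattice $R(\LL)$ is generated by the vectors $\ee_{p+q}-\ee_p-\ee_q+\ee_0$ for $p,q\in P$, so $D_x=\Gamma_x^\vee$. Theorem \ref{criterion} gives a closed immersion, and the twist consists of line bundles. In the notation of the proof of Theorem \ref{cone}, the weight $\theta$ is interior to all the cones $P(W_x)$. We may replace it by a generic weight with the same property, and Steps 3 and 4 are unaffected.
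\end{proof}

\begin{coro}\label{twogroups}
Suppose that the stabilizers of $\XX$ are $2$-groups. Then $\XX$ has a representable morphism to some $\MM_\theta(Q,R,\alpha)$ with $\theta$ generic if and only if it has a $\pi$-ample direct sum of line bundles.
\end{coro}

\begin{proof}
Given such a morphism, Proposition \ref{primitive} shows that the kernel of the action of $\Gamma_x$ on $\bigoplus_i\Det E_i$ has no element of order two. So it is trivial. The converse is Corollary \ref{lines}.
\end{proof}

Bundles of higher rank give closed immersions of more stacks. Let $I_x\subset K(\Gamma_x)$ be the augmentation ideal. If $\Gamma_x$ is abelian, then the determinant identifies $I_x/I_x^2$ with $\Gamma_x^\vee$.

\begin{coro}\label{square}
Suppose that, for every $x$, the group $\Gamma_x$ is abelian and the image of $K^0(\XX)\to K(\Gamma_x)$ contains $I_x^2$. Then $\XX$ has a closed immersion into some $\MM_\theta(Q,R,\alpha)$.
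\end{coro}

\begin{proof}
Let $\EE$ be a spanning collection. Since $I_x^2$ has finite index in $I_x$, we have $S_x=\Gamma_x^\vee$. Identify $\ZZ^{S_x^+}$ with $I_x$ using the basis $\chi-1$. The image of $m_x$ then lies in $I_x^2$. Conversely, let $\xi\in K^0(\XX)$ restrict to a given element of $I_x^2$. The class $\xi-[\Det\xi]+1$ has the same restriction at $x$, and it has rank zero and trivial determinant. An integer combination of the $E_i$ with the same restrictions at all points defines an element of $R(\EE)$, by (F1). Hence $D_x=I_x/I_x^2=\Gamma_x^\vee$, and Theorem \ref{criterion} applies.
\end{proof}

\begin{ex}
Let $X$ be a projective surface with cyclic quotient singularities, and let $\XX$ be its canonical smooth stack, which is projective by \cite{Kresch}. At a stacky point $x$, each of the two cotangent weights $\chi_1,\chi_2$ generates $\Gamma_x^\vee$, so each $1-\chi_j$ generates $I_x$. A character $\rho$ of $\Gamma_x$ defines a skyscraper sheaf, which has a finite resolution by vector bundles. By the Koszul complex its class restricts to $\rho(1-\chi_1)(1-\chi_2)$. So $\XX$ embeds by Corollary \ref{square}.

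If $X$ is a very general complex quartic surface with one node, then its class group is generated by the hyperplane class. The stabilizer $\mu_2$ therefore acts trivially on every line bundle on $\XX$. Thus $\XX$ is a closed substack of a stack of refined representations, but by Corollary \ref{twogroups} never of one with $\theta$ generic.
\end{ex}

The next example shows that the hypothesis on stabilizers in Corollary \ref{twogroups} is needed.

\begin{ex}\label{three}
Let $Q$ have vertices $0,1,2,u,v,w$, with $\alpha=(1,1,1,3,3,2)$. Take one arrow $0\to1$, one arrow $0\to2$, three arrows $u\to w$ and three arrows $v\to w$. Let $R=\langle b_1,b_2\rangle$, where
\[b_1=\ee_u-\ee_w-\ee_0,\qquad b_2=\ee_u-\ee_v+\ee_1-\ee_2,\]
and let $\theta=4(3\ee_w-\ee_u-\ee_v)+\ee_1+\ee_2-2\ee_0$. Every representation splits as $W'\oplus W''$, with summands supported on $\{0,1,2\}$ and $\{u,v,w\}$.

Suppose that $W$ is semistable, so that $\overline W$ is semistable for some $\theta+sb_1+tb_2$. The summand $W'$ forces $s=0$ and $|t|\leq1$. At least one arrow of $W'$ is nonzero, and both are if $t=0$. The dimension vector $\gamma$ of a nonzero proper summand of $W''$ satisfies
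\[4(3\gamma_w-\gamma_u-\gamma_v)+t(\gamma_u-\gamma_v)=0.\]
This forces $\gamma_w=1$ and $\gamma_u+\gamma_v=3$, hence $\gamma_u\neq\gamma_v$ and $t=0$. Now let a one-parameter subgroup $\lambda$ fix $W$. If it is not scalar on $W''$, then it has exactly two weights $c\neq c'$ there and is trivial on $W'$. This gives $\langle b_2,\lambda\rangle=(c-c')(\gamma_u-\gamma_v)\neq0$, which is impossible. So $\lambda$ is scalar on $W''$, and $\langle b_1,\lambda\rangle=0$ makes it trivial there. Its weights at the vertices $1$ and $2$ are then equal, and one of them is zero. Thus $\lambda$ is trivial. A strictly semistable point would have a semistable limit fixed by a nontrivial $\lambda$, so $\theta$ is generic.

The summand $W'$ also shows that no representation is semistable for a nonzero element of $R$. As $Q$ is acyclic, the invariant functions on $\RR$ are constant, and $\MM_\theta$ is a projective Deligne-Mumford stack.

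Take $W'$ with both arrows nonzero, and take $W''=U\oplus U'$ with general summands of dimension vectors $(3,0,1)$ and $(0,3,1)$. This representation is $\theta$-semistable. Let $\zeta$ be a primitive cube root of unity. The automorphism acting by $\zeta$ on $U$ and $\zeta^{-1}$ on $U'$ has determinant $1$ at every vertex. Since $\RR^{ss}_\theta$ is open in a representation of $G$, every line bundle on $\MM_\theta$ comes from a character. So $\MM_\theta$ has no $\pi$-ample sum of line bundles.
\end{ex}

\section{Vector bundles and sectors}\label{Sectors}

To apply Theorem \ref{criterion} we need enough vector bundles. In this section we show that their traces satisfy no linear constraint besides being constant on sectors. For smooth stacks this follows from To\"en's Riemann-Roch theorem \cite{Toen}. We give an argument by descent, which allows arbitrary singularities.

For $V\to X$ separated, \'etale and of finite type, put $K(V)=K^0(\XX_V)\otimes_\ZZ\kk$. Let $C(V)$ be the algebra of locally constant $\kk$-valued functions on $I\XX_V$. The trace is a homomorphism of commutative algebras $\tr\colon K(V)\to C(V)$, compatible with pullback.

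\begin{lemma}\label{nil}
Every element of the kernel of $\tr\colon K(V)\to C(V)$ is nilpotent.
\end{lemma}

\begin{proof}
An element of the kernel restricts to zero in $K(\Gamma_x)\otimes\kk$ for every $x$. Expanding it in a $\QQ$-basis of $\kk$, we see that it is a linear combination of classes $[E]-[F]$ such that $E_x\cong F_x$ as representations for every $x$. It suffices to treat one such class.

Choose a globally generated ample line bundle $\OO(1)$ on $V$ for which $\pi_*\mathcal{H}om(E,F)(1)$ is globally generated. By (F1), for each $x$ there is a morphism $E\to F(1)$ that is invertible at $x$. By quasi-compactness there are finitely many such morphisms $\varphi_1,\ldots,\varphi_m$ with at least one invertible at each point. The tensor product of these $m$ two-term complexes is exact, so $([E]-[F(1)])^m=0$. The same argument with sections of $\OO(1)$ shows that $1-[\OO(1)]$ is nilpotent. Hence so is $[E]-[F]$.
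\end{proof}

\begin{prop}\label{traces}
The traces of vector bundles on $\XX$ span $C(X)$.
\end{prop}

\begin{proof}
Let $\varepsilon$ be the characteristic function of a sector. Say that $\varepsilon$ is \emph{realized} over $V$ if its pullback lies in the image of $K(V)$. Idempotents lift uniquely modulo a nil ideal of a commutative ring. So by Lemma \ref{nil}, the pullback is then the trace of a unique idempotent $\varepsilon_V\in K(V)$. By uniqueness, these idempotents are compatible with pullback.

We claim that every point $y\in X$, closed or not, has an affine \'etale neighbourhood $(V,v)$ with trivial residue field extension over which $\varepsilon$ is realized. Over $\OO^{sh}_{X,y}$ the stack is $[\Spec B/\Gamma]$ as in (F2), with inertia stack $[\coprod_g(\Spec B)^g/\Gamma]$. Each fixed locus is the spectrum of a local ring, so it is connected. Thus $\varepsilon$ is given by a class function on $\Gamma$. We can therefore write
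\begin{equation}\label{local}
\varepsilon=\sum_jc_j\tr(F_j),
\end{equation}
where $c_j\in\kk$ and the $F_j$ are the bundles given by the irreducible representations of $\Gamma$.

The strict henselization is a filtered colimit of finite \'etale extensions of the henselization. So the bundles $F_j$ and the identity (\ref{local}) descend to one such extension. They then descend to a finite \'etale cover $V'\to V$, of constant degree $d>0$, of an affine \'etale neighbourhood $(V,v)$ with trivial residue field extension. The morphism $q\colon\XX_{V'}\to\XX_V$ is a base change of this cover. Hence $(q_*F_j)_x$ is the direct sum of the representations $F_{j,x'}$ at the $d$ points above $x$. It follows that $\varepsilon=d^{-1}\sum_jc_j\tr(q_*F_j)$ over $V$, which proves the claim.

Now let $U$ be maximal among the open subsets of $X$ over which $\varepsilon$ is realized, and suppose that its reduced complement $Z$ is nonempty. Apply the claim to a generic point $y$ of $Z$. After shrinking $V$ around $v$, we may assume that $V\times_XZ\to Z$ is an open immersion. Let $U'$ be the union of $U$ and the image of $V$. The idempotents $\varepsilon_U$ and $\varepsilon_V$ agree over $U\times_XV$, so by (F3) they come from an element of $K(U')$. Its trace is $\varepsilon$, since $I\XX_U$ and $I\XX_V$ cover $I\XX_{U'}$. This contradicts the maximality of $U$.
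\end{proof}

\begin{thm}\label{main}
For a projective Deligne-Mumford stack $\XX$ the following are equivalent.
\begin{enumerate}
\item[(a)] There is a representable morphism from $\XX$ to some stack $\MM^s_\theta(Q,R,\alpha)$.
\item[(b)] Some collection of vector bundles on $\XX$ gives a representable, finite and unramified morphism $\psi_\theta\colon\XX\to\MM^s_\theta(Q,R,\alpha)$ that is a closed immersion on coarse moduli spaces.
\item[(c)] Every sector of $\XX$ is embedded.
\item[(d)] For every $x$, the group $\Gamma_x$ is abelian and $K^0(\XX)\to K(\Gamma_x)$ has finite cokernel.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (b) implies (a). Assume (a), and let $\EE$ be the pullback of the tautological bundles. If $g,h\in\Gamma_x$ lie in the same sector, then they have the same eigenvalues on each $E_{i,x}$. By Proposition \ref{aut} they have the same image in $\Aut(W_x)$, and by representability they are equal. So $\Gamma_x\to\pi_0(I\XX)$ is injective, which is (c).

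Assume (c). Conjugate elements of $\Gamma_x$ lie in the same sector, so $\Gamma_x$ is abelian. Every function on $\Gamma_x$ extends to $\pi_0(I\XX)$. By Proposition \ref{traces}, the map $K^0(\XX)\otimes\kk\to K(\Gamma_x)\otimes\kk$ is therefore surjective, which gives (d).

Assume (d), and let $\EE$ be a spanning collection. At each point the classes $[E_{i,x}]$ generate a subgroup of finite index in $K(\Gamma_x)$. Hence $S_x=\Gamma_x^\vee$ and $D_x$ is finite. So $\bigoplus E_i$ is $\pi$-ample and conditions (i) and (iii) of Theorem \ref{criterion} hold. That theorem gives (b).
\end{proof}

\begin{rmk}\label{labels}
The target in (b) can be taken to come from a connected labelled quiver, as in \cite{Abd}. In Step 1 of the proof of Theorem \ref{criterion}, include a further bundle $F_*=\OO_\XX^{\oplus2}$. Add a multiple of $2\ee_0-\ee_*$ to each generator $b$ of $R$ so that its coordinates sum to zero; this does not change $m_x(b)$. Make $Q$ connected by adding arrows from the first level to the second that carry the zero section. Then $b=\inc(u_b)$ for some $u_b\in\ZZ^{Q_1}$. For each $b$ add two more parallel arrows $a_b,a_b'$ of this kind. The vectors $u_b+\ee_{a_b}-\ee_{a_b'}$ span a direct summand of $\ZZ^{Q_1}$, and the quotient map $l$ is a labelling with $\inc(\ker l)=R$. The rest of the proof is unchanged.
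\end{rmk}

\begin{ex}\label{monodromy}
Let the symmetric group $\mathfrak S_3$ act on $\PP^2$ by permuting the coordinates. Let it act on an elliptic curve $Y$ through the sign character, by translation by a point $\tau$ of order two. The smooth projective orbifold $\XX=[(Y\times\PP^2)/\mathfrak S_3]$ has stabilizers of order $1$ or $3$. Put $p=[1:1:1]$ and let $g$ be a $3$-cycle. The points $(y,p,g)$ for $y\in Y$ lie in one sector, and a transposition identifies $(y+\tau,p,g)$ with $(y,p,g^{-1})$. This sector is not embedded. So $\XX$ has no representable morphism to any $\MM^s_\theta(Q,R,\alpha)$.
\end{ex}

\section{Application to gerbes}\label{Gerbes}

We finish by showing that, for gerbes, the existence of a closed immersion is a period-index problem.

Let $\XX$ be a gerbe banded by $\mu_n$ over a connected projective scheme $X$, with $n\geq2$. Every vector bundle on $\XX$ splits according to the weights $s\in\ZZ/n$ of $\mu_n$. By Gabber's theorem \cite{dJG} there is a nonzero bundle of weight one, so $\XX$ is projective. Let $d_s$ be the greatest common divisor of the ranks of the bundles of weight $s$, and call $d=d_1$ the \emph{index} of $\XX$. When $X$ is smooth, coherent sheaves of weight one have finite resolutions by bundles of weight one. So $d$ is then the usual index of the Brauer class of $\XX$ over the function field.

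\begin{thm}\label{gerbe}
Let $\XX$ be a $\mu_n$-gerbe of index $d$ over a connected projective scheme.
\begin{enumerate}
\item[(a)] The stack $\XX$ satisfies the conditions of Theorem \ref{main}.
\item[(b)] It has a closed immersion into some $\MM_\theta(Q,R,\alpha)$ if and only if $d$ divides $n$.
\item[(c)] It has a representable morphism to some $\MM_\theta(Q,R,\alpha)$ with $\theta$ generic if and only if $d=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) holds because $I\XX=\mu_n\times\XX$.

For (b), suppose that $d$ divides $n$. Choose bundles $E_1,\ldots,E_r$ of weight one whose ranks have greatest common divisor $d$, and let $\EE=(\OO_\XX,E_1,\ldots,E_r)$. Then $S_x^+$ has one element, and the image of $m_x$ is $d\ZZ\cap n\ZZ=n\ZZ$. So $D_x=\ZZ/n=\mu_n^\vee$. The group $\mu_n$ acts trivially on tangent spaces, and Theorem \ref{criterion} gives a closed immersion.

Conversely, suppose that $\EE$ gives a closed immersion, and fix $x$. Then $D_x\cong\ZZ/n$, and $S_x\subset\ZZ/n$ is a generating set. For $s\in S_x^+$, the multiplicity of $s$ in each $E_i$ is divisible by $d_s$, so $D_x$ surjects onto $\ZZ/d_s$. As $d_0=1$, we conclude that $d_s$ divides $n$ for every $s\in S_x$.

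To pass to weight one we use tensor operations, as Antieau-Williams do in \cite{AW}. Tensor products show that $d_{s+s'}$ divides $d_sd_{s'}$. For $t\geq1$, the $t$-th Adams operation takes a bundle of weight $s$ to a virtual bundle of weight $ts$ and the same rank. So $d_{ts}$ divides $d_s$. Fix a prime $p$, and let $p^a$ be its largest power dividing $n$. Choose $s\in S_x$ and $t\geq1$ with $ts\equiv1\pmod{p^a}$. Let $E$ be a bundle of weight one and rank $\rho>0$. By the Chinese remainder theorem there is $j>0$ with $j\equiv1-ts\pmod n$ that is divisible by a power of $p$ exceeding $\rho$. The bundle $\Sym^jE$ has weight $1-ts$ and rank $\binom{j+\rho-1}{\rho-1}\equiv1\pmod p$. So $d_{1-ts}$ is prime to $p$. Now $d$ divides $d_{ts}d_{1-ts}$, which divides $nd_{1-ts}$. Hence the $p$-part of $d$ divides $n$ for every $p$.

For (c), note that if virtual bundles of weight $s$ include one of rank one, then its determinant is a line bundle of weight $s$. If $d=1$, we get a line bundle of weight one and Corollary \ref{lines} applies. Conversely, take a representable morphism with $\theta$ generic. For $s\in S_x$, the weight $s$ summand of $\overline W_x$ has a primitive dimension vector by Proposition \ref{primitive}. So $d_s=1$, and there is a line bundle of weight $s$. As $S_x$ generates $\ZZ/n$, there is a line bundle of weight one.
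\end{proof}

\begin{coro}
Every $\mu_n$-gerbe over a smooth projective surface is a closed substack of a moduli stack of refined representations. There is a $\mu_2$-gerbe over a smooth complex projective threefold that is not.
\end{coro}

\begin{proof}
On a surface the index equals the period by de Jong \cite{dJ}, and the period divides $n$. Kresch \cite{KreschQ} constructs threefolds with unramified Brauer classes of period $2$ and index $4$, and any such class lifts to a $\mu_2$-gerbe.
\end{proof}

\end{document}
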